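\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\title[Ancestors in a model with non-neutral mutations]{Type of the MRCA and number of ancestors in a branching model with arbitrary non-neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 60J80, 92D10; Secondary: 60E15, 60F17, 60G55}
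\keywords{non-neutral mutation, branching process, immigration, MRCA, stochastic order, number of ancestors}

\begin{abstract}
Bi and Delmas introduced a stationary branching population fed by immigrants of random types. They conjectured that, whatever the mutation rate measure, the most recent common ancestor (MRCA) has a stochastically better type than an individual sampled today. We prove this conjecture in three stronger forms: for the likelihood ratio order given the current population, for the hazard rate order without conditioning, and for the usual stochastic order with general branching and immigration mechanisms. The unconditional likelihood ratio order is shown to fail. We also remove the extra hypothesis from their fluctuation theorem for the number of ancestors: with an explicit centering, a central limit theorem, its functional version and a law of the iterated logarithm hold for every mutation rate measure.
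\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Under selection, an individual whose descendants survive for a long time should be fitter than a typical individual. It is therefore natural to compare the type of the most recent common ancestor (MRCA) of a stationary population with the type of an individual sampled from it. The comparison is not immediate, since good types are over-represented in both distributions. A second question is how selection changes the number of ancestors of the population in the recent past. We answer both questions in the model of \textsc{Bi} and \textsc{Delmas} \cite{BD}, with no condition on the mutations other than the finiteness of the population.

\subsection{Constant size population models}

The type of the common ancestor under selection has been studied by \textsc{Fearnhead} \cite{F}, who compared its mean fitness with that of a sampled individual, by \textsc{Taylor} \cite{T}, and by \textsc{Lenz}, \textsc{Kluth}, \textsc{Baake} and \textsc{Wakolbinger} \cite{LKBW}. In neutral models, an allele is the oldest one with probability equal to its frequency. This classical fact follows from time reversal, see \textsc{Watterson} \cite{W} and \textsc{Watterson} and \textsc{Guess} \cite{WG}. The idea of trading ages for extinction times lies behind Sections \ref{sec:anc} and \ref{sec:general} below. For functional limit theorems on the number of lineages at small times in coalescents with mutation and selection, see \textsc{Hanson}, \textsc{Jenkins}, \textsc{Koskela} and \textsc{Span\`o} \cite{HJKS}.

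\subsection{Random size population models}

\textsc{Chen} and \textsc{Delmas} \cite{CD} describe a neutral stationary population by a continuous state branching (CB) process with immigration; see also \textsc{Bi} \cite{B} and \textsc{Abraham}, \textsc{Delmas} and \textsc{He} \cite{ADH}. In the neutral quadratic case, the coalescence times form a Poisson point measure given the current size. This was proved by \textsc{Bi} and \textsc{Delmas} \cite{BD2} and refined by \textsc{Abraham} and \textsc{Delmas} \cite{AD}, following the work of \textsc{Popovic} \cite{P} and \textsc{Aldous} and \textsc{Popovic} \cite{AP} on critical processes. Our Proposition \ref{prop:anc} adapts this description to several types, and its proof uses the excursion argument of \cite{P}.

\subsection{The model}

In \cite{BD}, families of type $\theta>0$ immigrate at rate $2\beta\,dt\,\mu(d\theta)$ and evolve as CB processes with branching mechanism $\psi_\theta(\lambda)=2\beta\theta\lambda+\beta\lambda^2$. Small values of $\theta$ are thus advantageous. Let $\cz_t(d\theta)$ be the mass of type $\theta$ at time $t$ and $Z_t$ the total mass. Let $A$ and $\Theta$ be the age and the type of the oldest family alive at time $0$. Following \cite{BD}, we call them the time to the MRCA and the type of the MRCA. Let $\Theta_*$ be the type of an individual sampled at time $0$, and let $M_s$ be the number of ancestors at time $-s$ of the population alive at time $0$.

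We start from two results of \cite{BD}.
\begin{itemize}
\item For the stable measures $\mu(d\theta)=c\,\theta^{\alpha-1}d\theta$, $\alpha\in(0,1)$, the type $\Theta$ is stochastically smaller than $\Theta_*$ \cite[Proposition 7.2]{BD}. The same is conjectured for every $\mu$ in \cite[Section 1.5]{BD}.
\item Under two growth conditions on $\mu$, recalled in \eqref{eq:oldcond}, the variable $(\beta sM_s-Z_{-s})/\sqrt{\beta s}$ has a mixed Gaussian limit as $s\to0$ \cite[Theorem 6.6]{BD}. Outside these conditions only stable measures are treated, and for $\alpha>1/2$ the limit obtained, on a larger scale, is a constant \cite[Proposition 7.3]{BD}.
\end{itemize}
We know of no later progress on either point.

\subsection{Presentation of the results}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:anc} describes the ancestors conditionally on $\cz_0$.

In Section \ref{sec:type} we prove the conjecture. For every $\mu$ we have (Theorem \ref{theo:cond}):
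\[
\rP(\Theta\in d\theta\mid\cz_0,A)\ \propto\ \frac{\theta^2}{\sinh^2(\beta\theta A)}\,\cz_0(d\theta).
\]
The weight decreases in $\theta$, so $\Theta$ is conditionally smaller than $\Theta_*$ for the likelihood ratio order. Averaging preserves the usual stochastic order, but in general no stronger one. By a separate interpolation argument, we show that nevertheless
\[
q\mapsto \rP(\Theta>q)/\rP(\Theta_*>q)\quad\text{is non-increasing}
\]
for every $\mu$ (Theorem \ref{theo:hr}). This is the hazard rate order. The reversed hazard rate and likelihood ratio orders fail whenever $0$ is in the support of $\mu$ (Proposition \ref{prop:nolr}). This settles the comparison for all four classical orders.

In Section \ref{sec:general} each type has its own branching and immigration mechanisms. The conjectured inequality still holds as soon as the survival probabilities are monotone in the type (Theorem \ref{theo:general}). In this generality it cannot be upgraded to the hazard rate order (Remark \ref{rem:nohr}).

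Section \ref{sec:M} returns to the quadratic model and treats $M_s$. With the deterministic centering
\begin{equation}\label{eq:b}
b(s)=\int_0^\infty k(2\beta\theta s)\,\frac{\mu(d\theta)}{\theta},
\qquad k(x)=1-\frac{x}{\e^x-1},
\end{equation}
the fluctuation theorem of \cite{BD} holds for every $\mu$ (Theorem \ref{theo:clt}). The centering can be dropped if and only if $\mu((0,x])=o(\sqrt x)$ (Corollary \ref{cor:iff}). Theorem \ref{theo:path} gives a functional limit theorem and a law of the iterated logarithm, again for every $\mu$. Section \ref{sec:stable} specializes the results to stable measures.

\section{Preliminaries and notations}\label{sec:prelim}

We write $\langle\nu,\varphi\rangle=\int\varphi\,d\nu$. Fix $\beta>0$. Let $\N^{\psi_\theta}$ be the excursion measure of the CB process $Y$ with mechanism $\psi_\theta$. The following facts are recalled in \cite[Sections 2 and 6.2]{BD}. For $t>0$ and $\lambda\ge0$:
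\[
\N^{\psi_\theta}[1-\e^{-\lambda Y_t}]=\frac{\lambda\e^{-2\beta\theta t}}{1+\lambda\Delta_t^\theta},
\qquad
c^\theta(t):=\N^{\psi_\theta}[Y_t>0]=\frac{2\theta}{\e^{2\beta\theta t}-1},
\]
where $\Delta^\theta_t=(1-\e^{-2\beta\theta t})/2\theta$. Thus, given $Y_t>0$, the variable $Y_t$ is exponential with mean $\Delta^\theta_t$. Notice that $1/\Delta_t^\theta=c^\theta(t)+2\theta$. We set:
\begin{equation}\label{eq:n}
n^\theta(t)=-\partial_tc^\theta(t)=\beta c^\theta(t)\big(c^\theta(t)+2\theta\big)=\frac{\beta\theta^2}{\sinh^2(\beta\theta t)}\cdot
\end{equation}

The genealogy of $Y$ is coded by an excursion $H$ above $0$ of a Brownian motion with variance $2/\beta$ and drift $-2\theta$, and $Y_t$ is the occupation density of $H$ at level $t$. For $0<a<t$, let $R_{a,t}(H)$ be the number of excursions of $H$ above level $a$ which reach level $t$. The branching property states that, given $(Y_r,r\le a)$, the excursions above $a$ form a Poisson point measure (PPM) with intensity $Y_a\N^{\psi_\theta}$.

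A \emph{mutation rate measure} is a non-zero measure $\mu$ on $(0,\infty)$ such that:
\begin{equation}\label{eq:H}
\int_0^\infty\log(1+1/\theta)\,\mu(d\theta)<\infty.
\end{equation}
This condition is necessary and sufficient for the population to be finite, see \cite[Theorem 3.1]{BD} and its proof. It implies that $\int\min(1,1/\theta)\,\mu(d\theta)<\infty$.

Let $\sum_{i\in I}\delta_{(t_i,\theta_i,H^i)}$ be a PPM with intensity $2\beta\,dt\,\mu(d\theta)\,\N^{\psi_\theta}[dH]$, $t\in\R$, and let $Y^i$ be the CB process coded by $H^i$. We set:
\[
\cz_t=\sum_{t_i<t}Y^i_{t-t_i}\,\delta_{\theta_i},\qquad Z_t=\langle\cz_t,1\rangle,\qquad
M_s=\sum_{t_i<-s}R_{-s-t_i,-t_i}(H^i).
\]
The process $\cz$ is stationary. Family $i$ is \emph{alive} if $t_i<0$ and $x_i:=Y^i_{-t_i}>0$, and its age is then $a_i=-t_i$. The largest age is $A$, and $\Theta$ is the type of the corresponding family. Given the PPM, $\Theta_*$ has law $\cz_0/Z_0$.

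Finally we recall four orders between real random variables $X$ and $X'$, see \cite[Chapter 1]{SS}. We write $X\le_{\rm st}X'$ if $\rP(X>q)\le\rP(X'>q)$ for all $q$. We write $X\le_{\rm hr}X'$ if $\rP(X>q)/\rP(X'>q)$ is non-increasing in $q$, and $X\le_{\rm rh}X'$ if $\rP(X\le q)/\rP(X'\le q)$ is non-increasing in $q$. We write $X\le_{\rm lr}X'$ if the ratio of the density of $X$ to that of $X'$ is non-increasing. The order $\le_{\rm lr}$ implies $\le_{\rm hr}$ and $\le_{\rm rh}$, and each of these implies $\le_{\rm st}$.

\section{The ancestors given the current population}\label{sec:anc}

For a living family $i$, let $\cd_i$ be the point measure of the depths of the excursions of $H^i$ below level $a_i$, between the first and the last visit to this level. For $s<a_i$ we have $R_{a_i-s,a_i}(H^i)=1+\cd_i([s,\infty))$. Define a point measure on $(0,\infty)^2$ by:
\[
\ca(d\theta,dr)=\sum_{i\text{ alive}}\delta_{\theta_i}(d\theta)\,(\delta_{a_i}+\cd_i)(dr).
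\]
Then $(\Theta,A)$ is the atom of $\ca$ with the largest second coordinate, and $M_s=\ca((0,\infty)\times(s,\infty))$. The latter identity can be off by one at the jump times of $M$. This has no effect on our results, and we use the right-continuous version given by $\ca$.

\begin{prop}\label{prop:anc}
The point measure $\sum_{i\text{ alive}}\delta_{(\theta_i,x_i)}$ is a PPM with intensity
\begin{equation}\label{eq:gamma}
2\mu(d\theta)\,x^{-1}\e^{-2\theta x}\,dx.
\end{equation}
Conditionally on $\cz_0$, $\ca$ is a PPM with intensity $\cz_0(d\theta)\,n^\theta(r)\,dr$.
\end{prop}

\begin{proof}
Fix $\theta$ and $t$, and work under $\N^{\psi_\theta}[\,\cdot\mid Y_t>0]$. After its first visit to $t$, $H$ is a Brownian motion with drift, stopped at $0$, with scale function $y\mapsto\e^{2\beta\theta y}$. Its excursions away from $t$ form a Poisson process indexed by the local time. Upward excursions higher than $r$ have rate $c^\theta(r)=2\theta/(\e^{2\beta\theta r}-1)$. By the scale function, downward excursions deeper than $r$ then have rate $2\theta/(1-\e^{-2\beta\theta r})=c^\theta(r)+2\theta$. The variable $Y_t$ is the local time of the first excursion deeper than $t$. Hence, given $Y_t=x$, the depths of the earlier downward excursions form a PPM with intensity $x\,n^\theta(r)\ind_{\{r<t\}}dr$. Denote its law by $\pi_{\theta,x,t}$.

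By \eqref{eq:n}, we have $\beta\,\N^{\psi_\theta}[Y_t\in dx]=n^\theta(t)\,\e^{-(c^\theta(t)+2\theta)x}dx$ for $x>0$. So the points $(\theta_i,x_i,a_i,\cd_i)$ of the living families form a PPM with intensity:
\[
2\mu(d\theta)\,x^{-1}\e^{-2\theta x}dx\ \Big[x\,n^\theta(t)\,\e^{-xc^\theta(t)}dt\ \pi_{\theta,x,t}(d\cd)\Big].
\]
The bracket is a probability measure. It is the joint law of the largest atom and of the remaining atoms of a PPM on $(0,\infty)$ with intensity $x\,n^\theta(r)dr$. This gives \eqref{eq:gamma}. It also shows that, given all the $(\theta_i,x_i)$, the measures $\delta_{a_i}+\cd_i$ are independent PPMs with intensities $x_in^{\theta_i}(r)dr$. By superposition, $\ca$ is conditionally a PPM with intensity $\cz_0(d\theta)n^\theta(r)dr$, which depends only on $\cz_0$.
\end{proof}

By \eqref{eq:gamma}, $\cz_0$ has independent restrictions to disjoint sets, and $\cz_0(B)>0$ a.s.\ whenever $\mu(B)>0$. Moreover, for $\varphi\geq0$ such that the first integral below is finite:
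\begin{equation}\label{eq:mom}
\rE\langle\cz_0,\varphi\rangle=\int\varphi(\theta)\frac{\mu(d\theta)}{\theta},
\qquad
{\rm Var}\langle\cz_0,\varphi\rangle=\int\varphi(\theta)^2\,\frac{\mu(d\theta)}{2\theta^2}\cdot
\end{equation}
We also set:
\[
W(s)=\int c^\theta(s)\,\cz_0(d\theta).
\]
Since $c^\theta(s)\le1/\beta s$, the function $W$ is finite. It is a continuous decreasing bijection of $(0,\infty)$.

\section{Type of the MRCA}\label{sec:type}

\textbf{In this section $\mu$ is an arbitrary mutation rate measure.}

\subsection{Comparison given the current population}

\begin{theo}\label{theo:cond}
Almost surely:
\begin{equation}\label{eq:tilt}
\rP(\Theta\in d\theta\mid\cz_0,A)=\frac{n^\theta(A)\,\cz_0(d\theta)}{\int n^{\theta'}(A)\,\cz_0(d\theta')}\cdot
\end{equation}
We have $\Theta\le_{\rm lr}\Theta_*$ conditionally on $(\cz_0,A)$, and also conditionally on $\cz_0$. In particular, for all $q>0$:
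\begin{equation}\label{eq:conj}
\rP(\Theta_*\le q)\le\rP(\Theta\le q),
\end{equation}
and the inequality is strict if and only if $\mu$ charges both $(0,q]$ and $(q,\infty)$.
\end{theo}

Inequality \eqref{eq:conj} is the conjecture of \cite{BD}.

\begin{proof}
Proposition \ref{prop:anc} gives the law of the highest atom of $\ca$:
\[
\rP(\Theta\in d\theta,\,A\in dt\mid\cz_0)=\cz_0(d\theta)\,n^\theta(t)\,\e^{-W(t)}\,dt.
\]
This proves \eqref{eq:tilt}. Under either conditioning, $\Theta_*$ has law $\cz_0/Z_0$. The density of the law of $\Theta$ with respect to it is proportional to $n^\theta(A)$ in the first case, and to $\int_0^\infty n^\theta(t)\e^{-W(t)}dt$ in the second. Both are strictly decreasing in $\theta$, by \eqref{eq:n} and since $x/\sinh x$ is strictly decreasing.

Consequently $\rP(\Theta\le q\mid\cz_0)\ge\cz_0((0,q])/Z_0$, with strict inequality exactly when $\cz_0$ charges both $(0,q]$ and $(q,\infty)$. Taking expectations ends the proof.
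\end{proof}

\subsection{The hazard rate order}

\begin{theo}\label{theo:hr}
We have $\Theta\le_{\rm hr}\Theta_*$. That is, for all $0\le q<q'$:
\begin{equation}\label{eq:hr}
\rP(\Theta>q')\,\rP(\Theta_*>q)\le\rP(\Theta>q)\,\rP(\Theta_*>q').
\end{equation}
\end{theo}

Thus the MRCA keeps its advantage when both types are conditioned to be worse than any given level $q$.

The proof joins the two laws by a one-parameter family. For $z>0$ and $\eps\in(0,1]$, set:
\[
f_\eps(z)=\log\Big(1+\frac{\eps}{\e^z-1}\Big),\qquad
g_\eps(z)=-zf_\eps'(z)=\frac{\eps z\e^z}{(\e^z-1)(\e^z-1+\eps)}\cdot
\]
Set also $f_0(z)=\log(1+1/z)$ and $g_0(z)=-zf_0'(z)=1/(1+z)$. For $\eps\in[0,1]$, define:
\[
F_\eps(t)=2\int f_\eps(\theta t)\,\mu(d\theta),\qquad
p_\eps(\theta)=2\int_0^\infty g_\eps(\theta t)\,\e^{-F_\eps(t)}\,\frac{dt}{t}\cdot
\]
The function $F_\eps$ is finite by \eqref{eq:H}, as $f_\eps\le f_0$, and it decreases from $\infty$ to $0$. Hence $P_\eps(d\theta)=p_\eps(\theta)\mu(d\theta)$ has total mass $\int_0^\infty(-F_\eps')\e^{-F_\eps}dt=1$. (For $\eps>0$, $P_\eps$ is the law of the type of the highest atom of $\ca$ after each atom has been kept with probability $\eps$. We do not need this interpretation.)

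\begin{lem}\label{lem:ends}
The law of $\Theta$ is $P_1$ and the law of $\Theta_*$ is $P_0$. As $\eps\downarrow0$, $P_\eps$ converges to $P_0$ in total variation.
\end{lem}

\begin{proof}
The types and ages of the living families form a PPM with intensity $2\beta c^\theta(t)\mu(d\theta)dt$. After multiplying the ages by $2\beta$, the intensity becomes $2g_1(\theta t)\mu(d\theta)dt/t$, whose mass on $(0,\infty)\times(t,\infty)$ is $F_1(t)$. This gives the law of $\Theta$, as in \cite[Lemma 4.1]{BD}.

By \eqref{eq:gamma}, we have $\rE[\e^{-\lambda Z_0}]=\e^{-F_0(2/\lambda)}$. The Mecke formula yields:
\[
\rP(\Theta_*\in d\theta)=\int_0^\infty\rE\big[\cz_0(d\theta)\e^{-\lambda Z_0}\big]\,d\lambda
=\mu(d\theta)\int_0^\infty\frac{2\,\e^{-F_0(2/\lambda)}}{2\theta+\lambda}\,d\lambda.
\]
The change of variable $t=2/\lambda$ gives $P_0$.

Finally, as $\eps\downarrow0$, we have $g_\eps(\eps z)\to g_0(z)$ and $f_\eps(\eps z)\to f_0(z)$, with $f_\eps(\eps z)\le f_0(z)$. So the probability densities $2g_\eps(\eps\theta t)\e^{-F_\eps(\eps t)}/t$, taken with respect to $\mu(d\theta)dt$, converge pointwise to the probability density $2g_0(\theta t)\e^{-F_0(t)}/t$. We conclude by Scheff\'e's lemma.
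\end{proof}

\begin{lem}\label{lem:couple}
Fix $\eps\in(0,1)$. The function $g_\eps$ is decreasing. For $\theta>0$, let $T_\theta$ have density $2g_\eps(\theta t)\e^{-F_\eps(t)}/(t\,p_\eps(\theta))$. These variables can be coupled so that $\theta\mapsto T_\theta$ is non-increasing and $\theta\mapsto\theta T_\theta$ is non-decreasing.
\end{lem}

\begin{proof}
We drop the index $\eps$. With $d=-\log(1-\eps)>0$, we compute:
\[
-\frac{zg'(z)}{g(z)}=\Big(\frac z2\coth\frac z2-1\Big)+\frac{z}{z+d}\cdot\frac{z+d}{2}\coth\frac{z+d}{2}\cdot
\]
Since $x\coth x$ is increasing and larger than $1$ on $(0,\infty)$, this quantity is positive and increasing in $z$. In particular $g$ is decreasing.

Let $\theta_1<\theta_2$. By the monotonicity just proved, $g(\theta_2t)/g(\theta_1t)$ decreases in $t$. Therefore $T_{\theta_2}\le_{\rm st}T_{\theta_1}$.

The density of $\theta T_\theta$ is proportional to $g(z)\e^{-F(z/\theta)}/z$. As $g$ is decreasing, we have:
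\[
z\,\partial_z\big(F(z/\theta_1)-F(z/\theta_2)\big)=2\int\big(g(\theta z/\theta_2)-g(\theta z/\theta_1)\big)\,\mu(d\theta)\ge0.
\]
Therefore $\theta_1T_{\theta_1}\le_{\rm st}\theta_2T_{\theta_2}$.

Now let $T_\theta$ be the quantile function of its law evaluated at one common uniform variable. Then $\theta T_\theta$ is also the quantile function of its own law at that variable. So both inequalities hold pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hr}]
Replacing $\mu$ by its restriction to $[1/m,m]$ amounts to discarding the families of other types. As $m\to\infty$, the oldest remaining family is a.s.\ eventually the oldest family, and the normalized remaining population converges a.s.\ to $\cz_0/Z_0$ in total variation. Since \eqref{eq:hr} passes to the limit, we may assume that $\mu$ has compact support in $(0,\infty)$. It is then finite.

Set $B_0=(0,q]$, $B_1=(q,q']$ and $B_2=(q',\infty)$. By Lemma \ref{lem:ends}, \eqref{eq:hr} is equivalent to $P_1(B_2)P_0(B_1)\le P_1(B_1)P_0(B_2)$. This is trivial unless $\mu$ charges both $B_1$ and $B_2$, which we now assume. It is then enough to prove that $\eps\mapsto P_\eps(B_2)/P_\eps(B_1)$ is non-increasing on $(0,1]$.

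We first differentiate $p_\eps$, dropping the index $\eps$ from the notation. We have:
\[
\partial_\eps f=gh\quad\text{and}\quad\partial_\eps g=-z\,(gh)',\qquad\text{where}\quad h(z)=\frac{1-\e^{-z}}{\eps z}\cdot
\]
The function $h$ is decreasing. Locally uniformly in $\eps\in(0,1]$, the functions $g$, $gh$ and $\partial_\eps g$ are bounded by $C\e^{-z/2}$, and $\e^{-F(t)}\le Ct^{2\langle\mu,1\rangle}$ for $t\le1$. So $p_\eps$ is continuous in $\eps\in(0,1]$, and we may differentiate under the integrals:
\[
\partial_\eps p(\theta)=-2\int_0^\infty\partial_t\big[(gh)(\theta t)\big]\e^{-F(t)}dt
-4\int\mu(d\theta')\int_0^\infty g(\theta t)\,(gh)(\theta't)\,\e^{-F(t)}\frac{dt}{t}\cdot
\]
We integrate the first term by parts. The boundary terms vanish, and $-tF'(t)=2\int g(\theta't)\mu(d\theta')$. We obtain $\partial_\eps p(\theta)=\int K(\theta,\theta')\,\mu(d\theta')$, with:
\[
K(\theta,\theta')=4\int_0^\infty g(\theta t)g(\theta't)\big(h(\theta t)-h(\theta't)\big)\,\e^{-F(t)}\frac{dt}{t}\cdot
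\]
The kernel $K$ is antisymmetric, and $K(\theta,\theta')\le0$ for $\theta\ge\theta'$.

Let $\eps\in(0,1)$ and $\theta\ge\theta'$. With the coupling of Lemma \ref{lem:couple}:
\[
-\frac{K(\theta,\theta')}{p(\theta)}=2\,\rE\Big[g(\theta'T_\theta)\,\big(h(\theta'T_\theta)-h(\theta T_\theta)\big)\Big].
\]
Both factors inside the expectation are non-negative. Both are non-decreasing in $\theta$, because $g$ and $h$ decrease, $T_\theta$ does not increase and $\theta T_\theta$ does not decrease. It follows that
\[
\sigma(\theta)=\frac1{p(\theta)}\int_{B_0}K(\theta,\theta')\,\mu(d\theta')
\]
is non-increasing on $(q,\infty)$.

Write $K_{ij}=\int_{B_i\times B_j}K\,d\mu\,d\mu$. We have $K_{11}=K_{22}=0$ and $K_{12}=-K_{21}\ge0$. Hence:
\begin{align*}
\partial_\eps P(B_1)&=K_{10}+K_{12}\ge\int_{B_1}\sigma\,dP\ge\sigma(q')\,P(B_1),\\
\partial_\eps P(B_2)&=K_{20}+K_{21}\le\int_{B_2}\sigma\,dP\le\sigma(q')\,P(B_2).
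\end{align*}
Thus $\partial_\eps\log\big(P(B_2)/P(B_1)\big)\le0$, as required.
\end{proof}

\subsection{Failure of the two other orders}

\begin{prop}\label{prop:nolr}
Assume that $\mu((0,q])>0$ for all $q>0$. Then neither $\Theta\le_{\rm rh}\Theta_*$ nor $\Theta\le_{\rm lr}\Theta_*$ holds.
\end{prop}

\begin{proof}
Let $j\in\{0,1\}$ and $T>0$. We have $g_j\le1$ and $\e^{-f_j(z)}\le z$, so that $\e^{-F_j(t)}\le t^{2\mu((0,1])}$. The contribution of $(0,T)$ to the integral defining $p_j(\theta)$ is therefore bounded in $\theta$. The contribution of $(T,\infty)$ lies between $2\e^{-F_j(T)}f_j(\theta T)$ and $2f_j(\theta T)$. Letting $\theta\to0$ and then $T\to\infty$, we get $p_j(\theta)\sim2\log(1/\theta)$ as $\theta\to0$.

So $\rP(\Theta\le q)/\rP(\Theta_*\le q)$ tends to $1$ as $q\to0$. By Theorem \ref{theo:cond}, this ratio is strictly larger than $1$ for small $q$. It cannot be non-increasing.
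\end{proof}

\section{General branching and immigration mechanisms}\label{sec:general}

In this section only, we attach to each type $\theta>0$, in a measurable way, a critical or sub-critical branching mechanism and a non-zero immigration mechanism:
\begin{align*}
\psi_\theta(\lambda)&=\alpha_\theta\lambda+\beta_\theta\lambda^2+\int_0^\infty(\e^{-\lambda\ell}-1+\lambda\ell)\,\pi_\theta(d\ell),\\
\phi_\theta(\lambda)&=\gamma_\theta\lambda+\int_0^\infty(1-\e^{-\lambda\ell})\,\nu_\theta(d\ell).
\end{align*}
Here $\alpha_\theta,\beta_\theta,\gamma_\theta\ge0$, and $\int(\ell\wedge\ell^2)\pi_\theta(d\ell)$ and $\int(1\wedge\ell)\nu_\theta(d\ell)$ are finite. We assume Grey's condition $\int^\infty d\lambda/\psi_\theta(\lambda)<\infty$, under which families die out in finite time.

We use the following standard facts, see \cite[Section 2]{CD} and \cite[Chapter 3]{L}. Let $\mathbb P_\ell^{\psi_\theta}$ be the law of the CB process started at $\ell$ and $\N^{\psi_\theta}$ its excursion measure. The functions $u^\theta(\lambda,t)=\N^{\psi_\theta}[1-\e^{-\lambda Y_t}]$ and $c^\theta(t)=\N^{\psi_\theta}[Y_t>0]$ are characterized by:
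\begin{equation}\label{eq:uc}
\int_{u^\theta(\lambda,t)}^\lambda\frac{dv}{\psi_\theta(v)}=t=\int_{c^\theta(t)}^\infty\frac{dv}{\psi_\theta(v)}\cdot
\end{equation}
In particular $c^\theta$ is a decreasing bijection of $(0,\infty)$. The measure $\Q_\theta=\gamma_\theta\N^{\psi_\theta}+\int\nu_\theta(d\ell)\,\mathbb P^{\psi_\theta}_\ell$ satisfies $\Q_\theta[1-\e^{-\lambda Y_t}]=\phi_\theta(u^\theta(\lambda,t))$ and $\Q_\theta[Y_t>0]=\phi_\theta(c^\theta(t))$.

Let $\mu$ be a non-zero $\sigma$-finite measure on $(0,\infty)$. The families are now the atoms of a PPM with intensity $dt\,\mu(d\theta)\,\Q_\theta[dY]$. Set $\Phi_\theta(\lambda)=\int_0^\lambda\phi_\theta(v)\,dv/\psi_\theta(v)$. By \eqref{eq:uc}:
\begin{equation}\label{eq:Phi}
\int_0^\infty\phi_\theta(u^\theta(\lambda,r))\,dr=\Phi_\theta(\lambda),
\qquad
\int_t^\infty\phi_\theta(c^\theta(r))\,dr=\Phi_\theta(c^\theta(t)).
\end{equation}
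We assume that, for all $\lambda,t>0$:
\begin{equation}\label{eq:Hgen}
\int\Phi_\theta(\lambda)\,\mu(d\theta)<\infty
\quad\text{and}\quad
\int\Phi_\theta(c^\theta(t))\,\mu(d\theta)<\infty.
\end{equation}
These conditions say that $Z_0$ is finite and that only finitely many living families are older than any $t>0$. The types $\Theta$ and $\Theta_*$ are then well defined on the event $\{Z_0>0\}$, which has positive probability.

\begin{theo}\label{theo:general}
Assume \eqref{eq:Hgen}, and assume that $\theta\mapsto c^\theta(t)$ is non-increasing for every $t>0$. Then $\Theta\le_{\rm st}\Theta_*$ conditionally on $\{Z_0>0\}$.
\end{theo}

No relation between the immigration mechanisms of the different types is required. By \eqref{eq:uc}, the monotonicity assumption holds when $\psi_\theta(\lambda)$ is non-decreasing in $\theta$. By convexity, this covers $\psi_\theta=\psi(\cdot+\theta)-\psi(\theta)$ for any critical or sub-critical $\psi$ satisfying Grey's condition. For this family $c^\theta(t)$ is bounded in $\theta$, so the first condition in \eqref{eq:Hgen} implies the second. The choice $\psi(\lambda)=\beta\lambda^2$, $\phi_\theta(\lambda)=2\beta\lambda$ gives a second proof of \eqref{eq:conj}.

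\begin{proof}
Fix $q>0$ and set $B_-=(0,q]$ and $B_+=(q,\infty)$. Let $Z_\pm=\cz_0(B_\pm)$. Let $A_\pm$ be the age of the oldest living family with type in $B_\pm$, with $A_\pm=0$ if there is none. The pairs $(Z_-,A_-)$ and $(Z_+,A_+)$ are independent.

Let $\ce_-,\ce_+$ be independent standard exponential variables, independent of the population. Define two pairs of variables with values in $(0,\infty]$:
\[
V_\pm=\ce_\pm/Z_\pm,\qquad U_\pm=c^q(A_\pm),
\]
with $c^q(0)=\infty$. Let $\lambda>0$ and define $t$ by $c^q(t)=\lambda$. The exponential formula and \eqref{eq:Phi} give:
\begin{align*}
\rP(V_\pm\ge\lambda)&=\rE[\e^{-\lambda Z_\pm}]=\exp\Big(-\int_{B_\pm}\Phi_\theta(\lambda)\,\mu(d\theta)\Big),\\
\rP(U_\pm\ge\lambda)&=\rP(A_\pm\le t)=\exp\Big(-\int_{B_\pm}\Phi_\theta(c^\theta(t))\,\mu(d\theta)\Big).
\end{align*}
We have $c^\theta(t)\ge\lambda$ on $B_-$ and $c^\theta(t)\le\lambda$ on $B_+$, and each $\Phi_\theta$ is increasing. Therefore $U_-\le_{\rm st}V_-$ and $V_+\le_{\rm st}U_+$. The two coordinates of each pair are independent, and distinct families a.s.\ have distinct ages. Hence:
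\[
\rP(Z_0>0,\,\Theta>q)=\rP(U_+<U_-)\le\rP(V_+<V_-)=\rE\Big[\frac{Z_+}{Z_0};\,Z_0>0\Big].
\]
The last term is $\rP(Z_0>0,\,\Theta_*>q)$.
\end{proof}

\begin{rem}\label{rem:nohr}
The conclusion cannot be strengthened to $\le_{\rm hr}$. Take $\mu=\delta_1+\eta(\delta_2+\delta_3)$ and:
\begin{gather*}
\psi_1(\lambda)=\lambda+\lambda^2,\qquad\psi_2(\lambda)=\psi_3(\lambda)=2\lambda+\lambda^2,\\
\phi_1(\lambda)=\phi_2(\lambda)=\lambda,\qquad\phi_3(\lambda)=1-\e^{-L\lambda}.
\end{gather*}
As $\eta\downarrow0$, $\rP(A<t)$ increases to $1-\e^{-t}$ and $\rE[\e^{-\lambda Z_0}]$ increases to $1/(1+\lambda)$. Let $j\in\{2,3\}$. Computing as in Lemma \ref{lem:ends}, with the change of variable $\lambda=c^2(t)$ for $\Theta$, we get as $\eta\downarrow0$:
\begin{align*}
\frac{\rP(\Theta=j)}{\eta}&\to\int_0^\infty\frac{\phi_j(\lambda)}{\lambda(2+\lambda)}\Big(1-\sqrt{\frac{\lambda}{2+\lambda}}\Big)d\lambda,\\
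\frac{\rP(\Theta_*=j)}{\eta}&\to\int_0^\infty\frac{\phi_j(\lambda)}{\lambda(2+\lambda)}\,\frac{d\lambda}{1+\lambda}\cdot
\end{align*}
For $j=2$ the limits are $2-2\log2$ and $\log2$, whose ratio is less than $1$. For $j=3$ both are equivalent to $\frac12\log L$ as $L\to\infty$. So for $L$ large and then $\eta$ small, $\rP(\Theta=j)/\rP(\Theta_*=j)$ is larger for $j=3$ than for $j=2$. This contradicts \eqref{eq:hr} with $q=1$ and $q'=2$.
\end{rem}

\section{Asymptotics for the number of ancestors}\label{sec:M}

\textbf{We return to the model of Section \ref{sec:prelim}, with an arbitrary mutation rate measure $\mu$.}

Recall $k$ and $b$ from \eqref{eq:b}. The function $k$ is bounded above and below by positive multiples of $\min(1,x)$. So $b(s)$ is finite and tends to $0$ with $s$. We have $\beta s\,c^\theta(s)=1-k(2\beta\theta s)$.

\subsection{Fluctuations at a fixed time}

\begin{theo}\label{theo:clt}
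As $s\downarrow0$, we have the convergence in distribution:
\[
\Big(Z_0,\ \frac{Z_0-Z_{-s}}{\sqrt{\beta s}},\ \frac{\beta sM_s-Z_{-s}+b(s)}{\sqrt{\beta s}}\Big)
\longrightarrow\big(Z_0,\ \sqrt{Z_0}\,(G+G'),\ \sqrt{Z_0}\,G\big),
\]
where $G,G'$ are standard Gaussian and $G,G',Z_0$ are independent.
\end{theo}

\begin{proof}
Write $Z_0=S_s+J_s$, where $S_s$ is the mass of the families born before $-s$. We use the branching property at time $-s$. Given $\cz_{-s}$, the $M_s$ ancestors form a PPM on the types with intensity $c^\theta(s)\cz_{-s}(d\theta)$. An ancestor of type $\theta$ contributes to $S_s$ an independent mass distributed as $\Delta^\theta_s\ce$, with $\ce$ standard exponential. Set:
\[
\xi_s=\beta s\big(M_s-\rE[M_s\mid\cz_{-s}]\big),\qquad\xi'_s=S_s-\rE[S_s\mid\cz_{-s}].
\]
Since $c^\theta(s)\Delta_s^\theta=1-2\theta\Delta^\theta_s$, we have:
\begin{align*}
\beta sM_s-Z_{-s}+b(s)&=\xi_s+\Big[b(s)-\int k(2\beta\theta s)\,\cz_{-s}(d\theta)\Big],\\
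Z_0-Z_{-s}&=\xi'_s+\Big[J_s-\int2\theta\Delta^\theta_s\,\cz_{-s}(d\theta)\Big].
\end{align*}

We first show that the brackets are negligible. By the exponential formula, $\rE[\e^{-\lambda J_s}]=\exp(-2\int\log(1+\lambda\Delta_s^\theta)\mu(d\theta))$. So $J_s$ has mean $2\int\Delta_s^\theta\,\mu(d\theta)$ and variance $2\int(\Delta_s^\theta)^2\mu(d\theta)$. By \eqref{eq:mom} and stationarity, both brackets are centered. As $\Delta^\theta_s\le\min(\beta s,1/2\theta)$, their variances are at most:
\[
C\int\min(s,1/\theta)^2\mu(d\theta)\le Cs\int\min(s,1/\theta)\,\mu(d\theta).
\]
This is $o(s)$ by dominated convergence.

Let $\chi(x)=\e^{ix}-1-ix$ and $u,v,w\in\R$. The exponential formula and stationarity give:
\[
\rE\Big[\exp\Big(iwZ_{-s}+i\,\frac{u\xi_s+v\xi'_s}{\sqrt{\beta s}}\Big)\Big]=\rE\big[\e^{iwZ_0+\langle\cz_0,\Psi_s\rangle}\big],
\]
where:
\[
\Psi_s(\theta)=c^\theta(s)\,\rE\Big[\chi\Big(\sqrt{\beta s}\,\Big(u+v\,\frac{\Delta^\theta_s}{\beta s}\,\ce\Big)\Big)\Big].
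\]
The quantities $\beta s\,c^\theta(s)$ and $\Delta^\theta_s/\beta s$ belong to $(0,1]$ and tend to $1$ as $s\to0$. Therefore $\Psi_s$ is uniformly bounded, has non-positive real part, and converges pointwise to:
\[
-\tfrac12\rE[(u+v\ce)^2]=-\tfrac12\big((u+v)^2+v^2\big).
\]
By dominated convergence, $(Z_{-s},\xi_s'/\sqrt{\beta s},\xi_s/\sqrt{\beta s})$ converges in distribution to the announced limit. In particular $Z_0-Z_{-s}\to0$ in probability, so we may replace $Z_{-s}$ by $Z_0$ in the first coordinate.
\end{proof}

In \cite[Theorem 6.6]{BD}, this convergence is proved without the term $b(s)$, under the conditions:
\begin{equation}\label{eq:oldcond}
\lim_{x\to\infty}\sqrt x\int_{(x,\infty)}\frac{\mu(d\theta)}{\theta}=0
\quad\text{and}\quad
\lim_{x\to\infty}\frac{\mu((0,x])}{\sqrt x}=0.
\end{equation}
The first condition is in fact redundant, and the second is necessary for that statement.

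\begin{cor}\label{cor:iff}
As $s\downarrow0$, $(\beta sM_s-Z_{-s})/\sqrt{\beta s}$ converges in distribution to $\sqrt{Z_0}\,G$ if and only if $\mu((0,x])=o(\sqrt x)$ as $x\to\infty$. It is tight if and only if $\mu((0,x])=O(\sqrt x)$.
\end{cor}

\begin{proof}
By Theorem \ref{theo:clt}, the two properties are equivalent to $b(s)=o(\sqrt s)$ and $b(s)=O(\sqrt s)$ respectively. Now $b(1/x)$ is bounded above and below by positive multiples of $x^{-1}\mu((0,x])+\int_{(x,\infty)}\mu(d\theta)/\theta$. The last integral is at most $\sum_{m\ge0}\mu((0,2^{m+1}x])/(2^mx)$. The result follows.
\end{proof}

\subsection{Pathwise fluctuations}

We now center at $Z_0$, and set $X(s)=\beta sM_s-Z_0+b(s)$ for $s>0$ and $X(0)=0$.

\begin{theo}\label{theo:path}
\begin{enumerate}
\item[(i)] Almost surely, conditionally on $\cz_0$, the process $(X(\eps t)/\sqrt{\beta\eps},\,t\ge0)$ converges in distribution in the Skorokhod space, as $\eps\downarrow0$, to $(\sqrt{Z_0}\,\B_t,\,t\ge0)$, where $\B$ is a standard Brownian motion.
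\item[(ii)] Almost surely, for each choice of sign:
\[
\limsup_{s\downarrow0}\frac{\pm X(s)}{\sqrt{2\beta s\log\log(1/s)}}=\sqrt{Z_0}.
\]
\end{enumerate}
\end{theo}

Thus, given $Z_0$, the measure $\mu$ affects $M_s$ at this precision only through the deterministic term $b(s)$. The reason is the following almost sure estimate. Set $D(s)=\int k(2\beta\theta s)\,\cz_0(d\theta)$, so that $\beta sW(s)=Z_0-D(s)$.

\begin{lem}\label{lem:D}
Almost surely, $D(s)-b(s)=o(\sqrt s)$ as $s\downarrow0$.
\end{lem}

\begin{proof}
The types in $(0,1]$ contribute $O(s)$ to both $D(s)$ and $b(s)$. For $r\ge1$, set:
\[
N(r)=\int_{(1,r]}\sqrt\theta\,\Big(\cz_0(d\theta)-\frac{\mu(d\theta)}{\theta}\Big).
\]
This is a centered c\`adl\`ag process with independent increments. By \eqref{eq:mom}, its variance is at most $\int_{(1,\infty)}\mu(d\theta)/2\theta<\infty$. So it converges a.s., and $\bar N(r)=N(\infty)-N(r)$ is a.s.\ bounded and tends to $0$.

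Let $\kappa(x)=k(x)/\sqrt x$. This function vanishes at $0$ and at $\infty$. Its derivative is $O(x^{-1/2})$ at $0$ and $O(x^{-3/2})$ at $\infty$, hence integrable. Put $\tau=2\beta s$. After an integration by parts, the contribution of $(1,\infty)$ to $(D(s)-b(s))/\sqrt\tau$ is:
\[
\int_{(1,\infty)}\kappa(\tau\theta)\,dN(\theta)=\kappa(\tau)\bar N(1)+\int_\tau^\infty\bar N(x/\tau)\,\kappa'(x)\,dx.
\]
It tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:path}]
We work conditionally on $\cz_0$. By Proposition \ref{prop:anc}, the images under $W$ of the second coordinates of the atoms of $\ca$ form a Poisson process with rate $1$. Let $\Pi(v)$ be the number of its points in $(0,v)$. Then $M_s=\Pi(W(s))$, and Lemma \ref{lem:D} gives:
\begin{equation}\label{eq:X}
X(s)=\beta s\big(\Pi(W(s))-W(s)\big)+o(\sqrt s),
\end{equation}
where the error term depends only on $\cz_0$. The function $W$ is continuous and $W(s)\sim Z_0/\beta s$ as $s\to0$. So (ii) follows from the law of the iterated logarithm for $\Pi$.

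For (i), set $\Pi^\eps(v)=\sqrt{\beta\eps}\,\big(\Pi(v/\beta\eps)-v/\beta\eps\big)$ and $v_\eps(t)=(Z_0-D(\eps t))/t$. By \eqref{eq:X}, uniformly for $t>0$ in bounded sets:
\[
X(\eps t)/\sqrt{\beta\eps}=t\,\Pi^\eps(v_\eps(t))+o(1).
\]
By Donsker's theorem, $\Pi^\eps$ converges in distribution to a Brownian motion $\B'$. Moreover $v_\eps(t)\to Z_0/t$ uniformly on compact subsets of $(0,\infty)$. On such sets the process therefore converges to $(t\,\B'_{Z_0/t})$, which has the law of $\sqrt{Z_0}\,\B$ by time inversion.

It remains to control the neighborhood of $t=0$. We have $v_\eps(t)\le Z_0/t$. Applying Doob's $L^2$ inequality on each interval $(2^{-m-1}\delta,2^{-m}\delta]$, we get:
\[
\rE\Big[\sup_{0<t\le\delta}t\,|\Pi^\eps(v_\eps(t))|\ \Big|\ \cz_0\Big]\le\sum_{m\ge0}2^{-m}\delta\cdot2\sqrt{2^{m+1}Z_0/\delta}\le10\sqrt{Z_0\delta}.
\]
This tends to $0$ with $\delta$, uniformly in $\eps$, which proves (i).
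\end{proof}

\section{Stable mutation rate measure}\label{sec:stable}

Let $\mu(d\theta)=c\,\theta^{\alpha-1}d\theta$, with $c>0$ and $\alpha\in(0,1)$. Theorem \ref{theo:hr} improves the stochastic order of \cite[Proposition 7.2]{BD} to the hazard rate order. By Proposition \ref{prop:nolr}, the likelihood ratio order fails for every $c$ and $\alpha$, although it holds conditionally on $\cz_0$.

A change of variable in \eqref{eq:b} gives:
\[
b(s)=C_\alpha(\beta s)^{1-\alpha},\qquad C_\alpha=c\,2^{1-\alpha}\int_0^\infty x^{\alpha-2}k(x)\,dx.
\]
For $\alpha\ge1/2$, $C_\alpha$ is the constant $h(\alpha)$ of \cite[Proposition 7.3]{BD}. Theorem \ref{theo:clt} now covers the three regimes of \cite{BD} with one formula. For all $\alpha\in(0,1)$, in distribution as $s\downarrow0$:
\[
\frac{\beta sM_s-Z_{-s}+C_\alpha(\beta s)^{1-\alpha}}{\sqrt{\beta s}}\longrightarrow\sqrt{Z_0}\,G.
\]
For $\alpha>1/2$, this gives the Gaussian term that follows the constant limit found in \cite{BD}. For such $\alpha$, Theorem \ref{theo:path}(ii) also shows that $(\beta s)^{\alpha-1}(\beta sM_s-Z_0)$ converges to $-C_\alpha$ almost surely.

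\end{document}
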